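# One identity proves the representation theorem for fundamental logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holliday proved that every bounded lattice with a weak pseudocomplementation embeds completely into the lattice of propositions of a reflexive pseudosymmetric frame. He proved companion results for other negations and deduced the relational completeness of fundamental logic. We give a short, self-contained proof of the whole theorem, for the same frames. A single identity computes the negation of an arbitrary set of states, and both the lattice structure and the negation are read off from it. The argument also gives countermodels with at most $2n+1$ states for sequents with $n$ subformulas.

## 1. Introduction

The main theorem of Holliday's *A fundamental non-classical logic* [H23, Theorem 4.24] represents a bounded lattice with a negation by one binary relation on one set. It covers four kinds of negation, allows arbitrary dense sets of generators, preserves all existing meets and joins, and gives an isomorphism for complete lattices. The relational completeness theorems of that paper [H23, Theorems 4.27 and 5.3] follow from it.

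### Previous proofs

Two routes are known. Both use Ploščica's way of obtaining a lattice from a relation [P95].

1. **Separating sets of pairs** [H22, Theorem 3.19; H23, 4.22–4.24]. One defines propositions through a $\forall\exists$ closure operator and proves an embedding theorem for sets of pairs satisfying two separation conditions. One then verifies those conditions and treats negation by a further argument, case by case. This method is used again in [H24].
2. **Filter–ideal pairs** [H23, Theorem 4.30 and Proposition 4.32; see also M24]. This gives an embedding and propositional completeness. In general the embedding does not preserve infinite meets and joins, and it is not onto for complete lattices.

The recent account [HM26, Theorems 2.14 and 2.15] quotes both constructions from [H23]. To my knowledge, the first route is the simplest published proof of the full theorem.

### What is new

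The theorem and the frames are Holliday's. The new contribution is the proof in Section 3.

We apply the frame's negation $N$ to *all* sets of states. Its values are exactly the propositions. So a formula for $N(B)$ determines the lattice and its negation together, and in Holliday's frames that formula is

$$N(B)=f\Big(\bigwedge_{y\in B}y^-\Big).$$

Here $f$ is the intended embedding and $y^-$ is the second coordinate of the state $y$. Using this identity removes the separation conditions, the witness arguments through the closure operator, and the four-way case analysis for negation. Pseudosymmetry becomes a one-line consequence of the preservation of negation. Section 5 gives two bounds on frame size that fall out of the proof.

The ingredients are classical. The description of closed sets as the values of a polarity map is Birkhoff's [B40], and it is recorded for these frames in [M24, §2.2]; see also [H21]. The use of a join-dense and a meet-dense set follows the basic theorem on concept lattices [W82]. The saving comes from the fact that, in these frames, the polarity map is also the negation to be represented. None of these results is assumed below.

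## 2. Definitions and statement

### Frames

A *frame* is a set $X$ with a binary relation $\lhd$. We allow $X=\varnothing$, which matters only for the one-element lattice. For $B\subseteq X$ put

$$N(B)=\{x: \text{no } y\in B \text{ has } y\lhd x\}.$$

A *proposition* is a set of the form $N(B)$. Since $\bigcap_i N(B_i)=N(\bigcup_i B_i)$, the propositions form a complete lattice $\mathfrak L(X)$ whose meets are intersections. Its negation is $N$.

This is the algebra used in [H23], where propositions are defined as the fixpoints of
$$c(A)=\{x:\forall y\lhd x\ \exists z\in A\ (y\lhd z)\}.$$
Indeed $c=NR$, where $R(A)=\{y:\text{no } x\in A\text{ has } y\lhd x\}$, so every fixpoint is a value of $N$. Conversely, $N$ is antitone, $A\subseteq NR(A)$ and $B\subseteq RN(B)$, so $NRN(B)=N(B)$. We shall not need $c$ again.

Write $z\sqsubseteq x$ ("$z$ pre-refines $x$") if $w\lhd z$ implies $w\lhd x$ for all $w$. A frame is

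- *pseudosymmetric* if, whenever $y\lhd x$, there is $z\lhd y$ with $z\sqsubseteq x$;
- *strongly pseudosymmetric* if this $z$ can be chosen so that also $x\sqsubseteq z$;
- *weakly compossible* if, whenever $y\lhd x$, there is a non-absurd $z$ with $z\sqsubseteq x$ and $z\sqsubseteq y$.

Here $z$ is *non-absurd* if $w\lhd z$ for some $w$, which is automatic in a reflexive frame.

### Negations

A *precomplementation* on a bounded lattice $L$ is an antitone map $\neg$ with $\neg1=0$. It may satisfy further laws:

- **(S)** $a\wedge\neg a=0$ and $\neg0=1$ (a *protocomplementation*);
- **(D)** $a\le\neg\neg a$ (an *ultraweak pseudocomplementation*);
- **(P)** $a\wedge b=0\iff a\le\neg b$ (a *pseudocomplementation*).

A *weak pseudocomplementation* satisfies (S) and (D). Law (P) implies both. By antitonicity, (D) gives
$$a\le\neg b\iff b\le\neg a. \tag{1}$$

A subset of $L$ is *join-dense* (*meet-dense*) if every element of $L$ is a join (meet) of members of that subset. We write a pair $x\in L\times L$ as $(x^+,x^-)$.

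**Theorem 1** (Holliday). *Let $L$ be a bounded lattice with a precomplementation $\neg$. Let $V\subseteq L$ be join-dense and $\Lambda\subseteq L$ meet-dense. Assume that $V=L$ or that* (D) *holds. Put*

$$Q=\{(v,\neg v):v\in V\}\cup\{(1,b):b\in\Lambda\},$$
$$Q^\circ=\{(v,\neg v):v\in V,\ v\ne0\}\cup\{(1,b):b\in\Lambda,\ b\neq1\}.$$

*Let $X=Q$; if* (S) *holds, $X=Q^\circ$ is also allowed. Define*
$$y\lhd x\iff x^+\not\le y^-,\qquad f(a)=\{x\in X:x^+\le a\}.$$

**(a)** *The map $f$ embeds $L$ into $\mathfrak L(X)$, preserves all existing meets and joins, and satisfies $f(\neg a)=Nf(a)$. If $L$ is complete, $f$ is an isomorphism.*

**(b)** *Under* (S), *$Q^\circ$ is reflexive.*

**(c)** *Under* (D), *$X$ is pseudosymmetric, and strongly so if $V=L$.*

**(d)** *Under* (P), *$Q^\circ$ is weakly compossible.*

Parts 1 and 2 of [H23, Theorem 4.24] are the case $V=L$, with $X=Q$ and $X=Q^\circ$ respectively. Parts 3 and 4 are the case (D), with $X=Q$ and $X=Q^\circ$ respectively.

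## 3. The proof

By the definition of $\lhd$, we have $N(\{y\})=f(y^-)$. By the definition of a meet, $f$ turns existing meets into intersections. Hence, for every $B\subseteq X$,

$$\boxed{\,N(B)=\bigcap_{y\in B}f(y^-)=f\Big(\bigwedge_{y\in B}y^-\Big)\,}\tag{$\star$}$$

where the second equality holds whenever the meet exists.

**The lattice.** The second coordinates of states include $\Lambda\setminus\{1\}$, so they are meet-dense. Read from right to left, $(\star)$ therefore says that every $f(a)$ is a proposition. Read from left to right, it says that $f$ is onto when $L$ is complete.

The first coordinates include $V\setminus\{0\}$, so they are join-dense. Hence $f(a)\subseteq f(b)$ iff $a\le b$. By $(\star)$,
$$f(a)\subseteq N(B)\iff a\le y^-\text{ for all }y\in B. \tag{2}$$
If $a=\bigvee_i a_i$, the right side holds for $a$ iff it holds for every $a_i$. So $f(a)$ is the least proposition containing every $f(a_i)$.

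**Negation.** First,
$$\neg a=\bigwedge\{\neg v: v\in V,\ v\le a\}. \tag{3}$$
If $V=L$, then $\neg a$ is the least member of this set. Under (D), letting $v$ range over the members of $V$ below $a$, we have by (1)
$$b\le\neg a\iff a\le\neg b\iff\forall v\,(v\le\neg b)\iff\forall v\,(b\le\neg v).$$

Every state satisfies $\neg y^+\le y^-$, so $\neg a$ is a lower bound of $\{y^-:y\in f(a)\}$. This set contains every term of (3), except possibly $\neg0=1$ when $X=Q^\circ$. Its meet is therefore $\neg a$, and $(\star)$ with $B=f(a)$ gives $Nf(a)=f(\neg a)$. This proves (a).

**The frame conditions.** Note that $z^+\le x^+$ implies $z\sqsubseteq x$. Also $y\lhd x$ implies $x^+\not\le\neg y^+$, because $\neg y^+\le y^-$.

(b) A failure of $x\lhd x$ means $v\le\neg v$ or $1\le b$. Under (S) this forces $v=0$ or $b=1$, and $Q^\circ$ excludes both.

(c) By (D) and (a), $x\in f(\neg\neg x^+)=NNf(x^+)$. This says that for every $y\lhd x$ there is $z\lhd y$ with $z^+\le x^+$, which gives pseudosymmetry. If $V=L$, take $z=(x^+,\neg x^+)$. It is a state with the same first coordinate as $x$, and $z\lhd y$ by (1), since $x^+\not\le\neg y^+$.

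(d) If $y\lhd x$, then $x^+\wedge y^+\ne0$ by (P). By join-density some state $z$ has $z^+\le x^+\wedge y^+$. It pre-refines $x$ and $y$, and it is non-absurd by (b). $\qquad\blacksquare$

### Comparison with the earlier proof

| Claim | In [H23, 4.22–4.24] | Here |
|---|---|---|
| $f(a)$ is a proposition | a $\forall\exists\forall$ separation condition and its verification | $(\star)$ from right to left |
| $f$ is onto for complete $L$ | a witness argument through the closure operator | $(\star)$ from left to right |
| $f$ preserves joins | another such witness argument | $(\star)$, in the form (2) |
| $f$ preserves negation | two inclusions, one split over the four parts | $(\star)$ at $B=f(a)$, with (3) |
| pseudosymmetry | a further witness construction using density | $x\in NNf(x^+)$ |

## 4. Completeness

The passage from Theorem 1 to completeness is the standard one, as in [H23]. We include it so that the logical results also rest on nothing outside this paper.

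Formulas are built from propositional variables using $\wedge,\vee,\neg$, and $\bot$ abbreviates $p\wedge\neg p$. A *model* assigns a proposition of a frame to each variable. The value $\|\varphi\|$ is computed in $(\mathfrak L(X),N)$. For a class of frames, $\varphi\vDash\psi$ means that $\|\varphi\|\subseteq\|\psi\|$ in every model on a frame of that class.

Each logic in the table is the least preorder $\vdash$ on formulas in which $\wedge$ gives greatest lower bounds, $\vee$ gives least upper bounds, $\neg$ is antitone, and the listed principles hold.

| Logic | Additional principles | Frames |
|---|---|---|
| pre | none | all |
| pro | $\varphi\wedge\neg\varphi\vdash\psi$ and $\psi\vdash\neg(\varphi\wedge\neg\varphi)$ | reflexive |
| para | $\varphi\vdash\neg\neg\varphi$ | pseudosymmetric |
| F | $\varphi\wedge\neg\varphi\vdash\psi$ and $\varphi\vdash\neg\neg\varphi$ | reflexive, pseudosymmetric |
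| psu | those of F; if $\varphi\wedge\psi\vdash\bot$ then $\varphi\vdash\neg\psi$ | reflexive, weakly compossible |

The logic F is fundamental logic. The appendix checks that it agrees with the Fitch-style definition and adds the quantifiers.

**Theorem 2** (Holliday). *In each row, $\varphi\vdash\psi$ iff $\varphi\vDash\psi$. This remains true with "strongly pseudosymmetric" in place of "pseudosymmetric".*

*Proof. Soundness.* In any frame, $\mathfrak L(X)$ is a lattice and $N$ is antitone. By the definition of $N$, a proposition containing $x$ contains every $z\sqsubseteq x$. Let $A$ and $B$ be propositions.

- In a reflexive frame, $A\cap N(A)=\varnothing$ and $N(\varnothing)=X$.
- In a pseudosymmetric frame, let $x\in A$ and $y\lhd x$. The witness $z\lhd y$ lies in $A$, so $y\notin N(A)$. Thus $A\subseteq NN(A)$.
- In a reflexive weakly compossible frame, if $x\in A$, $y\in B$ and $y\lhd x$, the witness lies in $A\cap B$. Thus $A\cap B=\varnothing$ implies $A\subseteq N(B)$. Taking $B=N(A)$ gives $A\subseteq NN(A)$.

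*Completeness.* Let $L$ be the lattice of classes $[\varphi]$ of interderivable formulas.

For pro, F and psu, $L$ has bounds $0=[\bot]$ and $1=[\neg\bot]$. In F and psu the latter holds because $\bot\vdash\neg\psi$ gives $\psi\vdash\neg\neg\psi\vdash\neg\bot$. Also $\neg1=1\wedge\neg1=0$. The three lattices satisfy (S), (S) with (D), and (P), respectively. Use $X=Q^\circ$.

For pre and para, adjoin to $L$ a new bottom and top, interchanged by $\neg$. This gives a precomplementation, which satisfies (D) in the case of para. Use $X=Q$.

Apply Theorem 1 with $V=\Lambda=L$ and assign $f([p])$ to each variable $p$. The frame lies in the required class, and $\|\chi\|=f([\chi])$ for all $\chi$. Hence $\|\varphi\|\subseteq\|\psi\|$ iff $\varphi\vdash\psi$. $\qquad\blacksquare$

## 5. Two by-products

The identity $(\star)$ holds for every set of pairs, so a countermodel only needs states for the formulas at hand.

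**Proposition 3.** *Suppose $\varphi\nvdash\psi$ in* pre, pro, para *or* F, *and that $\varphi$ and $\psi$ together have $n$ distinct subformulas. Then there is a countermodel with at most $2n+1$ states on a frame of the corresponding class. For* para *and* F *the frame can be taken strongly pseudosymmetric.*

*Proof.* Take $L$ as in the proof of Theorem 2. In all four cases $\neg0=1$ and $0\ne1$. Let $S$ be the set of classes of the subformulas, and put
$$X=\{(a,\neg a):a\in S\cup\{1\},\ a\ne0\}\cup\{(1,b):b\in S,\ b\ne1\},$$
with $\lhd$ and $f$ defined as before. For each $a\in S$ the following hold.

- The set $f(a)$ is a proposition. It is $N(\{(1,a)\})$, or $N(\varnothing)$ if $a=1$.
- For all $b\in L$, $f(a)\subseteq f(b)$ iff $a\le b$, because $(a,\neg a)\in f(a)$ unless $a=0$. Hence (2) holds for $a$.
- $Nf(a)=f(\neg a)$. For $a\neq0$ this follows from $(\star)$, since $\neg a$ is the least member of $\{y^-:y\in f(a)\}$. For $a=0$ both sides are $X$.

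Assign $f([p])$ to each variable occurring in $\varphi$ or $\psi$, and $X$ to the others. Induction gives $\|\chi\|=f([\chi])$ for every subformula $\chi$, using (2) for disjunctions. So $\|\varphi\|\not\subseteq\|\psi\|$. The arguments for reflexivity and strong pseudosymmetry in Section 3 apply unchanged, since $(x^+,\neg x^+)\in X$ whenever $x\in X$. $\qquad\blacksquare$

The paragraph "The lattice" in Section 3 uses only that the first coordinates are join-dense and the second coordinates are meet-dense. How the coordinates are paired is irrelevant there. This gives the size bound conjectured in [H22, Conjecture 3.13].

**Proposition 4.** *Every finite lattice $L$ with at least two elements is isomorphic, as a lattice, to $\mathfrak L(X)$ for a reflexive frame with $|L|-1$ states.*

*Proof.* List $L$ as $a_0,\dots,a_k$ so that $a_i\le a_j$ implies $i\le j$. Let $X=\{(a_i,a_{i-1}):1\le i\le k\}$. The frame is reflexive because $a_i\not\le a_{i-1}$. Its first coordinates form $L\setminus\{0\}$ and its second coordinates form $L\setminus\{1\}$, so $f$ is a lattice isomorphism. $\qquad\blacksquare$

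The bound is sharp for chains, since a chain of subsets of $X$ has at most $|X|+1$ members.

## Appendix. Fitch proofs and quantifiers

The arguments here are routine and essentially those of [H23].

**Fitch proofs.** A proof is a list beginning with a formula, its assumption. Each later entry is either a subproof or a formula. A subproof is itself a proof and has no access to outer lines. A formula must follow from earlier entries of the same list by the usual $\wedge$I, $\wedge$E or $\vee$I, or by one of these rules:

- $\vee$E: from $\alpha\vee\beta$ and immediately preceding subproofs from $\alpha$ to $\chi$ and from $\beta$ to $\chi$, infer $\chi$.
- $\neg$I: from $\beta$ and an immediately preceding subproof from $\alpha$ to $\neg\beta$, infer $\neg\alpha$.
- $\neg$E: from $\alpha$ and $\neg\alpha$, infer anything.

*There is a proof from $\varphi$ to $\psi$ iff $\varphi\vdash_{\mathrm F}\psi$.*

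In one direction, induction on proofs shows that the assumption entails, in F, every formula entry of its list. The case of $\neg$I is (1), and the other cases are immediate.

Conversely, Fitch provability satisfies the principles defining F.

- The list $\langle\varphi\rangle$ gives reflexivity. For transitivity, given a proof ending in $\psi$ and a proof $\tau$ from $\psi$ to $\chi$, append $\psi\vee\psi,\tau,\tau,\chi$.
- Two proofs from the same assumption can be concatenated, omitting the repeated assumption, and followed by $\wedge$I. The other lattice principles and explosion come directly from $\wedge$E, $\vee$I, $\vee$E and $\neg$E.
- The list $\langle\varphi,\langle\neg\varphi\rangle,\neg\neg\varphi\rangle$ is a proof.
- A proof from $\varphi$ to $\psi$ therefore extends to a proof $\tau$ from $\varphi$ to $\neg\neg\psi$. Then $\langle\neg\psi,\tau,\neg\varphi\rangle$ is a proof, which gives antitonicity.

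**Quantifiers.** Take a relational language with a countably infinite set of variables. Write $\varphi(u)$ for the result of substituting $u$ for $v$ in $\varphi$, where no capture occurs. The logic FQ adds to F the axioms
$$\forall v\varphi\vdash\varphi(u),\qquad \varphi(u)\vdash\exists v\varphi,$$
and, for $v$ not free in $\chi$, the rules
$$\chi\vdash\varphi\ \Rightarrow\ \chi\vdash\forall v\varphi,\qquad \varphi\vdash\chi\ \Rightarrow\ \exists v\varphi\vdash\chi.$$
These transcribe the four Fitch quantifier rules. The equivalence above extends to them, since none of its constructions changes the assumption under which a line is derived.

A model now has a nonempty domain and assigns a proposition to each predicate and tuple of objects. It interprets $\forall$ and $\exists$ as meet and join over the domain.

**Theorem 5** (Holliday). FQ *is sound and complete for reflexive pseudosymmetric frames.*

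*Proof.* Soundness of the new principles follows from the definitions of meet and join and the usual substitution lemma.

The quantifier rules make formulas that differ only in their bound variables interderivable, and such formulas have the same value in every model. So we may rename bound variables and form $\varphi(u)$ for every $u$. In the lattice $L$ of classes of formulas,
$$[\forall v\varphi]=\bigwedge_u[\varphi(u)],\qquad[\exists v\varphi]=\bigvee_u[\varphi(u)].$$
Indeed, $[\forall v\varphi]$ is a lower bound. If $\chi\vdash\varphi(u)$ for all $u$, then choosing $u$ fresh gives $\chi\vdash\forall u\,\varphi(u)\vdash\forall v\varphi$. The case of $\exists$ is dual.

Apply Theorem 1 with $V=\Lambda=L$ and $X=Q^\circ$. Take the variables as the domain, use the identity assignment, and give each atomic formula $\alpha$ the value $f([\alpha])$. Since $f$ preserves negation and all existing meets and joins, induction on the number of connectives and quantifiers gives $\|\chi\|=f([\chi])$ for every $\chi$. Hence $\|\varphi\|\subseteq\|\psi\|$ iff $\varphi\vdash_{\mathrm{FQ}}\psi$. $\qquad\blacksquare$
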